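\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\eps}{\epsilon}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Keep}{\mathsf{Keep}}

\title{A Simple Optimal Approximate Distance Oracle for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An approximate distance oracle stores a graph so that the distance between any two vertices can be estimated quickly. Le and Wulff-Nilsen (FOCS 2021) proved that, for fixed $\eps>0$, every edge-weighted undirected planar graph has a $(1+\eps)$-approximate distance oracle with $O(n)$ space, $O(1)$ query time and near-linear construction time. Both their proof and the later proof through tree covers (Chang et al., FOCS 2023) need a good deal of machinery for clustering planar metrics.

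We give a short proof that needs none of it. For polynomially bounded integer weights, two observations shrink the classical distance labels of Thorup and Klein from $O(\log n)$ \emph{words} to $O(\log n)$ \emph{bits}. A standard contraction argument then handles arbitrary weights. The oracle has $O(n\eps^{-1}\log(2/\eps))$ space and $O(\eps^{-1})$ query time, and it is built deterministically in $O(n\eps^{-3}\log^3 n)$ time. Each of these bounds improves on the original one.
\end{abstract}

\section{Introduction}

Route planning and many related tasks ask for a large number of distances in one fixed planar network. A table of all distances is too large, and a shortest path computation per query is too slow. A \emph{$(1+\eps)$-approximate distance oracle} for a graph $G$ is a compromise: given vertices $u$ and $v$, it reports a number between $d_G(u,v)$ and $(1+\eps)d_G(u,v)$.

For undirected planar graphs with $n$ vertices and fixed $\eps$, Thorup~\cite{Tho04} and Klein~\cite{Kle02} obtained constant query time with $O(n\log n)$ words of space. Their construction is easy to describe: separate the graph recursively by shortest paths, and let every vertex remember a few \emph{portals} on each of $O(\log n)$ paths. Removing the logarithmic factor took twenty years. After partial results~\cite{KKS11,KST13,Wul16}, Le and Wulff-Nilsen~\cite{LW21} reached linear space and constant query time, with near-linear preprocessing. They combine a constant-stretch oracle built from $r$-divisions, three-level oracles with additive error, sparse covers, a compressed net tree and a weighted level ancestor structure.

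The simplest alternative that we know of is due to Chang, Conroy, Le, Milenkovi\'c, Solomon and Than~\cite{CCL23}. They cover every planar metric by $O(\eps^{-3}\log(1/\eps))$ trees with stretch $1+\eps$, and an oracle follows at once. The work now lies in the tree cover. It requires a hierarchy of grid-like decompositions, a shortcut partition, a cover with additive error, and a reduction from multiplicative to additive error that rests on earlier hierarchical partitions. Their oracle theorem also states no bound on the preprocessing time. Both proofs are far removed from the construction of Thorup and Klein, which suggests the following question.

\begin{question}\label{q:main}
Do shortest path separators and portals already suffice for linear space and constant query time?
\end{question}

We show that they do, and so obtain a short proof of the main theorem of Le and Wulff-Nilsen~\cite[Theorem~1]{LW21}.

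\begin{restatable}{theorem}{Main}\label{thm:main}
Let $G$ be an undirected planar graph with $n$ vertices and non-negative edge weights, and let $\eps\in(0,1)$. A deterministic algorithm builds, in $O(n\eps^{-3}\log^3 n)$ time, a $(1+\eps)$-approximate distance oracle for $G$ with $O(n\eps^{-1}\log(2/\eps))$ space and $O(\eps^{-1})$ query time. For fixed $\eps$, the space is $O(n)$ and the query time is $O(1)$.
\end{restatable}

The bounds stated in~\cite{LW21} are $O(n\eps^{-3}\log^6 n)$ for the construction, $O(n\eps^{-2})$ for the space and $O(\eps^{-2})$ for a query. That paper also has a separate result on digraphs, which we do not consider.

Apart from textbook material, the proof uses one earlier result: Thorup's oracle with $O(n\log n)$ space supplies distances during preprocessing and is then discarded. Only the construction time depends on it. With Dijkstra's algorithm in its place, we get the same space and query bounds after polynomial preprocessing.

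\paragraph{Model of computation.} As in~\cite{LW21}, we work on a word RAM with words of $\Omega(\log n)$ bits, and we count space in words. An edge weight occupies $O(1)$ words. Comparisons and arithmetic on weights and integers take constant time. We need no logarithm or rounding operation on weights.

\subsection{Techniques}

A label of Thorup and Klein has an entry for each of $O(\log n)$ separator paths. Each portal in an entry costs two words: its position on the path and its distance from the vertex. For fixed $\eps$ and polynomial integer weights, we bring the average cost of an entry down to $O(1)$ bits.

\paragraph{One coordinate serves all paths.} The separator paths can be taken from a single shortest path tree. The position of a portal $p$ is then its distance $h(p)$ from the root, and $|h(p)-h(u)|\le d(u,p)$ for every vertex $u$. So $u$ stores $h(u)$ once and describes its portals on all paths by offsets from $h(u)$. For a path $Q$, the useful offsets and distances are bounded integers when measured in units of about $\eps\, d(u,Q)$.

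\paragraph{The useful units are almost monotone.} Writing down the unit would still cost $\log\log n$ bits per path. We let $u$ forget every path that is much farther from it than some earlier path in its list. The remaining units are within a constant factor of their running minimum, and this monotone sequence takes $O(\log n)$ bits in total. A forgotten path may be the one that separates $u$ from the other query vertex $v$. But then $u$ or $v$ is so close to an earlier path that a detour to that path is almost free. Lemma~\ref{lm:key} shows that a suitable path, remembered by both vertices, can be found with a bitwise AND.

\paragraph{What is borrowed.} The separators, the portals and the way two portal sets are combined come from~\cite{LT79,Tho04,Kle02}. Packing rounded distances into words is used throughout~\cite{LW21}. Approximate distance labels for \emph{trees} store one exact depth and a compactly coded monotone sequence of rounded distances~\cite{AGHP16,FGNW17}, and the unary code that we use is classical~\cite{Eli74}. Our reduction to polynomial weights is the contraction argument of~\cite{KST13,LW21}. To navigate it we use the merge tree of Kruskal's algorithm as a coarse distance estimate, in the spirit of~\cite{HM06}. Our contribution consists of the two observations above and the query rule that goes with the second.

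\subsection{Related Work}

\paragraph{Tree covers.} Unlike our oracle, those based on tree covers do not pack distances into words, and they extend to minor-free graphs~\cite{CCL23,CCL24}. For a large constant stretch, Le, Pham, Than and Tran~\cite{LPTT26} recently showed that three trees are enough.

\paragraph{Other trade-offs.} With $\Omega(n\log n)$ space, the dependency on $\eps$ of the space or the query time can be made much smaller than ours~\cite{KST13,GX19,CS19,Le23}. For exact distances in planar digraphs, Mozes and Prigan~\cite{MP26} achieve $\log^{2+o(1)}n$ query time with $n^{1+o(1)}$ space and preprocessing time.

\section{Proof Overview}\label{sec:overview}

It is enough to achieve stretch $1+O(\eps)$, because $\eps$ can be divided by a constant beforehand. For the same reason we assume that
\[
m=1/\eps \quad\text{is an integer with } m\ge 2.
\]
We also assume $m\le n$. Otherwise, the table of all distances has size $n^2\le nm$ and is computed in $O(nm\log n)$ time. The proof has two steps.

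\paragraph{Step 1: Polynomial weights.} Section~\ref{sec:labels} turns the two observations into a labeling scheme.

\begin{restatable}{theorem}{Labels}\label{thm:labels}
Let $H$ be a connected undirected planar graph with $k\le n$ vertices and positive integer edge weights bounded by $n^{O(1)}$. In $O(km^3\log^3 n)$ time we can give each vertex a label of $O(m\log m\log n)$ bits, so that from the labels of $u$ and $v$ a number between $d_H(u,v)$ and $(1+O(\eps))d_H(u,v)$ can be computed in $O(m)$ time.
\end{restatable}

\paragraph{Step 2: Arbitrary weights.} Section~\ref{sec:weights} derives from $G$ a family of minors with polynomial weights and total size $O(n)$. We label each of them by Theorem~\ref{thm:labels}. A query is directed to the right pair of labels by $O(1)$ ancestor queries in a tree.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $H$ is the graph of Theorem~\ref{thm:labels} and $d=d_H$. We may take $H$ to be simple and, by adding pendant vertices, to have $k\ge3$. For a path $Q$, let $d(u,Q)=\min_{p\in Q}d(u,p)$.

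\paragraph{Heights.} Fix a shortest path tree $T$ of $H$ with root $r$. The \emph{height} of a vertex $u$ is $h(u)=d(r,u)$. A \emph{root path} is a path of $T$ that starts at $r$, and we represent it by its other endpoint. For all vertices $p$ and $q$,
\begin{equation}\label{eq:height}
|h(p)-h(q)|\le d(p,q),\quad\text{with equality if $p$ and $q$ lie on a common root path.}
\end{equation}

\paragraph{Trees and bit strings.} After linear-time preprocessing of a rooted tree, and with linear space, we can find in constant time the lowest common ancestor (LCA) of two nodes~\cite{BF00} and the ancestor of a node at a given depth, called a level ancestor~\cite{BF04}. In a string of $O(\log n)$ bits, the first, the last and the $j$th $1$-bit can be found in constant time: cut the string into $O(1)$ blocks of $\lceil\frac12\log_2 n\rceil$ bits, and look up the number and the positions of the $1$-bits of each block in a table. The table depends only on $n$ and is built once, in $O(n)$ time and space.

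\paragraph{Shortest path separators.} We use the following form of the standard recursive decomposition~\cite{LT79,Tho04}.

\begin{lemma}\label{lm:sep}
In $O(k\log n)$ time we can give each vertex $u$ a list $Q_1(u),Q_2(u),\ldots$ of $O(\log n)$ root paths and a name of $O(\log n)$ bits with the following property. From the names of $u$ and $v$ we can compute in constant time an index $\ell\ge3$ such that $Q_j(u)=Q_j(v)$ for all $j\le\ell$, and every $u$--$v$ path in $H$ has a vertex on $Q_{\ell-2}(u)$, $Q_{\ell-1}(u)$ or $Q_\ell(u)$.
\end{lemma}

\begin{proof}
Embed $H$ and triangulate it; the added edges play no role in distances. The duals of the edges outside $T$ form a spanning tree $T^*$ on the faces, of maximum degree at most $3$. Deleting the dual of an edge $e$ from $T^*$ separates the faces inside the cycle of $T+e$ from those outside it. Let $\mathcal C$ be the centroid decomposition of $T^*$: its root is a face whose removal leaves components of at most half the size, and its subtrees are built recursively on these components. Then $\mathcal C$ has depth $O(\log n)$, and each node has at most three children.

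Choose for each vertex $u$ an incident face $\phi(u)$. Walk down $\mathcal C$ from the root to $\phi(u)$, and for every face on the way append the root paths of its three corners to the list of $u$. The name of $u$ is the sequence of child numbers along this walk, together with its length.

Let $\psi$ be the LCA of $\phi(u)$ and $\phi(v)$ in $\mathcal C$. Its depth is the length of the longest common prefix of the two sequences, which we find from their XOR. Put $\ell=3(\operatorname{depth}(\psi)+1)$. The lists agree up to index $\ell$, and entries $\ell-2,\ell-1,\ell$ are the root paths of the corners of $\psi$. If $\phi(u)=\phi(v)$, then $u$ is one of these corners. Otherwise, the $\phi(u)$--$\phi(v)$ path in $T^*$ contains $\psi$, so it uses the dual of a side $e$ of $\psi$. The cycle of $T+e$ has $\phi(u)$ and $\phi(v)$ on opposite sides, so it shares a vertex with every $u$--$v$ path. All its vertices lie on the root paths of the endpoints of $e$.
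\end{proof}

\paragraph{Distances during preprocessing.} The next theorem is used only in Section~\ref{subsec:time}.

\begin{theorem}[{Thorup~\cite[Theorem 3.19]{Tho04}}]\label{thm:thorup}
For an edge-weighted undirected planar graph with $k$ vertices, a $(1+\eps)$-approximate distance oracle with $O(k\eps^{-1}\log k)$ space and $O(\eps^{-1})$ query time can be built deterministically in $O(k\eps^{-2}\log^3k)$ time.
\end{theorem}

\section{Short Labels for Planar Graphs with Polynomial Weights}\label{sec:labels}

This section carries out Step 1.

\Labels*

\subsection{Compact portal sets}\label{subsec:portals}

Fix a vertex $u$ and a root path $Q$. For a real number $t$, define
\[
f_u(t)=\min_{p\in Q}\bigl(d(u,p)+|h(p)-t|\bigr).
\]
Informally, this is the distance from $u$ to the point of $Q$ at height $t$. The function $f_u$ is $1$-Lipschitz, and~\eqref{eq:height} gives
\[
f_u(t)\ge|t-h(u)|\qquad\text{and}\qquad d(u,Q)\le f_u(h(u))\le 2d(u,Q).
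\]
Let $\tilde f_u$ be any function with $f_u\le\tilde f_u\le(1+\eps)f_u$. The reader may take $\tilde f_u=f_u$ until Section~\ref{subsec:time}. The \emph{scale} $a=a(u,Q)$ is the smallest number in $\{0,1,2,4,8,\ldots\}$ that is at least $\tilde f_u(h(u))$. Since $f_u(h(u))$ is an integer, $\tilde f_u(h(u))$ is either $0$ or at least $1$. Hence $a\le2\tilde f_u(h(u))$, and
\begin{equation}\label{eq:scale}
d(u,Q)\le a(u,Q)\le 8d(u,Q).
\end{equation}
We measure in the unit $s=\eps a$. A pair of integers $(x,y)$ \emph{encodes} the \emph{portal} $(t,z)=(h(u)+xs,\;ys)$, which we read as a point of $Q$ at height $t$ that $u$ can reach at cost $z$.

\begin{lemma}\label{lm:sketch}
There is a set $S(u,Q)$ of $O(m)$ pairs of integers of absolute value $O(m^2)$ such that
\begin{enumerate}[label=(\alph*),noitemsep]
\item every portal $(t,z)$ encoded in $S(u,Q)$ satisfies $z\ge f_u(t)$;
\item for every $p\in Q$, some encoded portal $(t,z)$ satisfies $z+|t-h(p)|\le(1+33\eps)\,d(u,p)$.
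\end{enumerate}
\end{lemma}

\begin{proof}
If $a=0$, then $u\in Q$, and the single pair $(0,0)$ works by~\eqref{eq:height}. Otherwise, start with all pairs $(x,y_x)$, where $x$ is an integer with $|x|\le m^2$ and
\[
y_x=\bigl\lceil \tilde f_u(h(u)+xs)/s\bigr\rceil .
\]
These satisfy (a). For (b), let $\delta=d(u,p)$, so that $s\le8\eps\delta$ by~\eqref{eq:scale}. If $|h(p)-h(u)|\le m^2s$, choose a portal $(t,z)$ with $|t-h(p)|\le s$. Then $f_u(t)\le\delta+s$, and
\[
z+|t-h(p)|\le(1+\eps)(\delta+s)+2s\le(1+\eps)\delta+4s\le(1+33\eps)\delta .
\]
If not, then $\delta\ge|h(p)-h(u)|>m^2s=ma$. The portal with $x=0$ has $z\le ms=a<\eps\delta$ and $|t-h(p)|\le\delta$, so (b) holds again.

It remains to discard most of the pairs. We have $|x|s\le f_u(h(u)+xs)\le a+|x|s=(m+|x|)s$, and $(1+\eps)(m+|x|)\le|x|+2m+1$. Therefore
\[
y_x-|x|\in\{0,1,\ldots,2m+1\}.
\]
Group the pairs by this value and by whether $x\ge0$. From each of the at most $4m+4$ groups, keep only the pair with the smallest $|x|$. If $x$ is discarded in favor of $x'$, then $y_{x'}+|x-x'|=y_x$. By the triangle inequality, the portal of $x'$ satisfies (b) whenever the portal of $x$ does.
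\end{proof}

We call $S(u,Q)$ a \emph{sketch} and store it sorted by $x$, in $O(m\log m)$ bits. For two vertices $u$ and $v$, let
\[
E_Q(u,v)=\min\bigl(z+|t-t'|+z'\bigr),
\]
where $(t,z)$ ranges over the portals encoded in $S(u,Q)$ and $(t',z')$ over those encoded in $S(v,Q)$.

\begin{lemma}\label{lm:estimate}
For every $p\in Q$, we have $d(u,v)\le E_Q(u,v)\le(1+33\eps)\bigl(d(u,p)+d(p,v)\bigr)$. Given the heights, scales and sketches of $u$ and $v$, we can compute $E_Q(u,v)$ in $O(m)$ time.
\end{lemma}

\begin{proof}
Take portals $(t,z)$ of $u$ and $(t',z')$ of $v$, and let $q,q'\in Q$ attain $f_u(t)$ and $f_v(t')$. By Lemma~\ref{lm:sketch}(a) and~\eqref{eq:height},
\[
z+|t-t'|+z'\ge d(u,q)+|h(q)-h(q')|+d(q',v)=d(u,q)+d(q,q')+d(q',v)\ge d(u,v).
\]
For the upper bound, apply Lemma~\ref{lm:sketch}(b) to both vertices and use $|t-t'|\le|t-h(p)|+|t'-h(p)|$.

To compute the minimum, merge the two portal lists by increasing $t$, maintaining for each list the smallest $z-t$ seen so far. On reaching a portal $(t,z)$, try $z+t$ plus the current value for the other list. After multiplication by $m$, all numbers involved are integers of $O(\log n)$ bits.
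\end{proof}

\subsection{The labels}

Let $a_j(u)=a(u,Q_j(u))$ for the paths of Lemma~\ref{lm:sep}, and let $\sigma_j(u)=\min_{i\le j}a_i(u)$. Define the \emph{records} and the \emph{kept indices} of $u$ by
\[
\Rec(u)=\{j: a_j(u)=\sigma_j(u)\},\qquad \Keep(u)=\{j: a_j(u)\le16m\,\sigma_j(u)\}.
\]
Note that $\Rec(u)\subseteq\Keep(u)$. The label of $u$ has three parts.
\begin{enumerate}
\item The name of $u$, the height $h(u)$, and the sets $\Rec(u)$ and $\Keep(u)$ as bit vectors.
\item The sequence $\sigma_1(u)\ge\sigma_2(u)\ge\cdots$. Each $\sigma_j(u)$ is $0$ or a power of two, so it is determined by its number $b_j$ of binary digits (with $b_j=0$ for the value $0$). We store $b_1$ and a bit string whose $j$th $1$-bit is at position $j+b_1-b_j$. These positions increase strictly with $j$.
\item An array with one slot of $O(m\log m)$ bits for each index $j$, all slots having the same length. If $j\in\Keep(u)$, the slot holds the sketch $S(u,Q_j(u))$ and an integer $\rho_j\in[1,16m]$ with $a_j(u)=\rho_j\sigma_j(u)$. Otherwise it is blank.
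\end{enumerate}

\subsection{Answering a query}

Given the labels of $u$ and $v$, compute the index $\ell$ of Lemma~\ref{lm:sep}. For $j\le\ell$, write $Q_j$ for $Q_j(u)=Q_j(v)$. The \emph{candidates} are the indices
\[
\ell-2,\quad \ell-1,\quad \ell,\quad \max\bigl(\Rec(u)\cap\Keep(v)\cap[1,\ell]\bigr),\quad \max\bigl(\Rec(v)\cap\Keep(u)\cap[1,\ell]\bigr),
\]
where the maximum of an empty set is omitted. Return the smallest $E_{Q_j}(u,v)$ over the candidates $j$ that belong to $\Keep(u)\cap\Keep(v)$.

\subsection{Bounding stretch, label size, and query time}

The following lemma shows that the blank slots are never needed.

\begin{lemma}\label{lm:key}
There are a candidate $j\in\Keep(u)\cap\Keep(v)$ and a vertex $p\in Q_j$ such that $d(u,p)+d(p,v)\le(1+2\eps)\,d(u,v)$.
\end{lemma}

\begin{proof}
Let $D=d(u,v)$. Call an index $i\le\ell$ \emph{close} if $\min\{a_i(u),a_i(v)\}\le\eps D$. We first observe:
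\begin{itemize}
\item[$(*)$] If $j\le\ell$, no index $i<j$ is close, and $Q_j$ is within distance $2D$ of both $u$ and $v$, then $j\in\Keep(u)\cap\Keep(v)$.
\end{itemize}
Indeed, \eqref{eq:scale} gives $a_j(u)\le16D<16m\,a_i(u)$ for every $i<j$, and likewise for $v$.

Suppose that no index is close. By Lemma~\ref{lm:sep}, a shortest $u$--$v$ path has a vertex $p$ on $Q_j$ for some $j\in\{\ell-2,\ell-1,\ell\}$. Then $d(u,p)+d(p,v)=D$, and both vertices keep $j$ by $(*)$.

Otherwise, let $i$ be the first close index, and assume by symmetry that $a_i(u)\le\eps D$. All earlier scales of $u$ exceed $\eps D$, so $i\in\Rec(u)$. By~\eqref{eq:scale}, the path $Q_i$ is within distance $\eps D$ of $u$, and hence within distance $2D$ of $v$. So $i\in\Keep(v)$ by $(*)$. It follows that the candidate $j=\max(\Rec(u)\cap\Keep(v)\cap[1,\ell])$ exists and that $j\ge i$. Both vertices keep $j$, and since $j$ is a record of $u$,
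\[
d(u,Q_j)\le a_j(u)\le a_i(u)\le\eps D .
\]
The vertex $p\in Q_j$ nearest to $u$ thus satisfies $d(u,p)+d(p,v)\le2d(u,p)+D\le(1+2\eps)D$.
\end{proof}

By Lemmas~\ref{lm:estimate} and~\ref{lm:key}, the answer lies between $d(u,v)$ and $(1+33\eps)(1+2\eps)\,d(u,v)$.

All distances are $n^{O(1)}$, so $h(u)$ has $O(\log n)$ bits and $b_1=O(\log n)$. There are $O(\log n)$ indices $j$. Hence parts 1 and 2 of a label take $O(\log n)$ bits, and part 3 takes $O(m\log m\log n)$ bits.

The candidates are found in constant time by bitwise ANDs and by locating a last $1$-bit. For a kept index $j$, the position of the $j$th $1$-bit in part 2 gives $b_j$, hence $\sigma_j(u)$, and hence $a_j(u)=\rho_j\sigma_j(u)$. A query therefore amounts to at most five applications of Lemma~\ref{lm:estimate} and takes $O(m)$ time.

\subsection{Obtaining near-linear construction time}\label{subsec:time}

Compute $T$ by Dijkstra's algorithm, prepare it for level ancestor queries, and apply Lemma~\ref{lm:sep}. Build the oracle of Theorem~\ref{thm:thorup} for $H$ in $O(km^2\log^3n)$ time. Its answers may be rounded down to integers, since distances are integers.

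Consider a vertex $u$, a root path $Q$ and a number $t$. Let $p^-$ be the last vertex of $Q$ of height at most $t$, and let $p^+$ be the first vertex of height greater than $t$; one of them may not exist. For $p\in Q$ with $h(p)\le t$, equation~\eqref{eq:height} gives
\[
d(u,p^-)+t-h(p^-)\le d(u,p)+\bigl(h(p^-)-h(p)\bigr)+t-h(p^-)=d(u,p)+t-h(p).
\]
The symmetric inequality holds for $p^+$ when $h(p)>t$. So the minimum defining $f_u(t)$ is attained at $p^-$ or $p^+$. We let $\tilde f_u(t)$ be the minimum over these two vertices, with the oracle's estimates in place of $d(u,p^\pm)$. Then $f_u\le\tilde f_u\le(1+\eps)f_u$, as required. Binary search with level ancestor queries finds $p^\pm$, so one value of $\tilde f_u$ costs $O(m+\log n)$ time.

Each of the $O(k\log n)$ pairs $(u,Q_j(u))$ needs $O(m^2)$ values of $\tilde f_u$, and $O(m^2)$ further time to group and pack the sketch. The total time is $O(km^2\log^3n+km^2(m+\log n)\log n)=O(km^3\log^3n)$. Thorup's oracle is then discarded. This proves Theorem~\ref{thm:labels}. \qed

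\section{Removing the Assumption on the Weights}\label{sec:weights}

We now carry out Step 2 and deduce the main theorem.

\Main*

\begin{proof}
Recall from Section~\ref{sec:overview} that $2\le m=1/\eps\le n$ and that stretch $1+O(\eps)$ suffices. Contract the edges of weight zero, storing for each vertex its image and its connected component, and treat the components separately. We may thus assume that $G$ is connected and that its weights $w(e)$ are positive.

\paragraph{Weight classes.} Put $B=nm$. Let $w_1$ be the smallest edge weight, and let $w_{i+1}$ be the smallest edge weight that is at least $Bw_i$, as long as there is one. Every edge has its weight in exactly one interval $[w_i,Bw_i)$, and we call $i$ its \emph{class}. Put $\eta_i=w_i/B$. Since $w_{i+1}\ge Bw_i$, edges of class at most $i-2$ weigh less than $\eta_i$, and edges of class at least $i+2$ weigh at least $B^2w_i$.

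For $i\ge-1$, an \emph{$i$-cluster} is the vertex set of a component of the spanning subgraph formed by the edges of class at most $i$. The distinct clusters, ordered by inclusion, form a tree $\mathcal K$ with fewer than $2n$ nodes, whose leaves are the single vertices. The \emph{rank} of a cluster is the least $i$ for which it is an $i$-cluster. Leaves have rank $-1$, and ranks increase strictly towards the root.

\paragraph{The oracle.} For each class $i$, obtain a graph $H_i$ from $G$ as follows. Contract every $(i-2)$-cluster, delete the edges of weight at least $B^2w_i$, and then delete loops and isolated vertices. Give each remaining edge $e$ the weight $\lceil w(e)/\eta_i\rceil$, an integer between $1$ and $B^3\le n^6$. As a minor of $G$, the graph $H_i$ is planar, and we label each of its components by Theorem~\ref{thm:labels}.

The edges of $H_i$ have class $i-1$, $i$ or $i+1$, so the graphs $H_i$ have $O(n)$ edges and vertices in total. If a cluster $C$ is a vertex of $H_i$, then $C$ is an $(i-2)$-cluster and some edge of class at most $i+1$ leaves it. Its parent in $\mathcal K$ therefore has rank $i-1$, $i$ or $i+1$. So $C$ receives at most three labels, and we store each of them, with its $i$, at the node $C$.

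The oracle consists of these labels, the numbers $\eta_i$, and the tree $\mathcal K$ with its ranks and depths, prepared for LCA and level ancestor queries. A label fits in $O(m\log m)$ words, so the space is $O(nm\log m)$. Sorting the edges and merging components class by class produces $\mathcal K$ and all $H_i$ in $O(n\log n)$ time; each rounded weight is found by binary search in $[1,B^3]$. The labels take $O(nm^3\log^3n)$ time in total.

\paragraph{Answering a query.} Given $u\ne v$, let $i\ge1$ be the rank of their LCA in $\mathcal K$. Let $\bar u$ and $\bar v$ be the $(i-2)$-clusters containing $u$ and $v$; they are distinct. The cluster $\bar u$ is the highest node of rank at most $i-2$ on the path from the LCA down to $u$. Since ranks drop strictly along this path, $\bar u$ is a child or a grandchild of the LCA, and at most two level ancestor queries find it. The same holds for $\bar v$. We check below that $\bar u$ and $\bar v$ lie in one component of $H_i$. Compute the estimate $E$ from their labels in $H_i$, and return $\eta_i(E+n)$. This takes $O(m)$ time.

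\paragraph{Stretch.} Let $D=d_G(u,v)$. Every $u$--$v$ path has an edge of class at least $i$, and some simple $u$--$v$ path has only edges of class at most $i$. Hence $w_i\le D<nBw_i\le B^2w_i$. So no edge of a shortest $u$--$v$ path is deleted for being heavy, and this path becomes a $\bar u$--$\bar v$ walk in $H_i$. It has fewer than $n$ edges, each rounded up by less than one unit $\eta_i$. Therefore
\[
\eta_i\,d_{H_i}(\bar u,\bar v)\le D+n\eta_i .
\]
Conversely, a shortest $\bar u$--$\bar v$ path in $H_i$ visits each cluster at most once. It extends to a $u$--$v$ path in $G$ by adding fewer than $n$ edges of class at most $i-2$, each lighter than $\eta_i$. Therefore
\[
D\le\eta_i\,d_{H_i}(\bar u,\bar v)+n\eta_i .
\]
Finally, $n\eta_i=\eps w_i\le\eps D$. Together with Theorem~\ref{thm:labels}, these inequalities give
\[
D\le\eta_i(E+n)\le(1+O(\eps))(1+\eps)D+\eps D=(1+O(\eps))D .\qedhere
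\]
\end{proof}

\begin{thebibliography}{AGHP16}
\small

\bibitem[AGHP16]{AGHP16} S.~Alstrup, I.~L. G{\o}rtz, E.~B. Halvorsen and E.~Porat. Distance labeling schemes for trees. In \emph{ICALP}, 2016. arXiv:1507.04046.

\bibitem[BF00]{BF00} M.~A. Bender and M.~Farach-Colton. The LCA problem revisited. In \emph{LATIN}, 2000.

\bibitem[BF04]{BF04} M.~A. Bender and M.~Farach-Colton. The level ancestor problem simplified. \emph{Theoretical Computer Science}, 321(1):5--12, 2004.

\bibitem[CCL+23]{CCL23} H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon and C.~Than. Covering planar metrics (and beyond): $O(1)$ trees suffice. In \emph{FOCS}, 2023. arXiv:2306.06215.

\bibitem[CCL+24]{CCL24} H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon and C.~Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. In \emph{SODA}, 2024. arXiv:2308.00555.

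\bibitem[CS19]{CS19} T.~M. Chan and D.~Skrepetos. Faster approximate diameter and distance oracles in planar graphs. \emph{Algorithmica}, 81, 2019.

\bibitem[Eli74]{Eli74} P.~Elias. Efficient storage and retrieval by content and address of static files. \emph{Journal of the ACM}, 21(2):246--260, 1974.

\bibitem[FGNW17]{FGNW17} O.~Freedman, P.~Gawrychowski, P.~K. Nicholson and O.~Weimann. Optimal distance labeling schemes for trees. In \emph{PODC}, 2017.

\bibitem[GX19]{GX19} Q.-P. Gu and G.~Xu. Constant query time $(1+\eps)$-approximate distance oracle for planar graphs. \emph{Theoretical Computer Science}, 761:78--88, 2019.

\bibitem[HM06]{HM06} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM Journal on Computing}, 35(5):1148--1184, 2006.

\bibitem[KKS11]{KKS11} K.~Kawarabayashi, P.~N. Klein and C.~Sommer. Linear-space approximate distance oracles for planar, bounded-genus and minor-free graphs. In \emph{ICALP}, 2011. arXiv:1104.5214.

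\bibitem[KST13]{KST13} K.~Kawarabayashi, C.~Sommer and M.~Thorup. More compact oracles for approximate distances in undirected planar graphs. In \emph{SODA}, 2013.

\bibitem[Kle02]{Kle02} P.~N. Klein. Preprocessing an undirected planar network to enable fast approximate distance queries. In \emph{SODA}, 2002.

\bibitem[Le23]{Le23} H.~Le. Approximate distance oracles for planar graphs with subpolynomial error dependency. In \emph{SODA}, 2023. arXiv:2207.05659.

\bibitem[LPTT26]{LPTT26} H.~Le, H.~Pham, C.~Than and T.~Tran. Three trees suffice for a constant stretch in minor-free graphs. arXiv:2608.13508, 2026.

\bibitem[LW21]{LW21} H.~Le and C.~Wulff-Nilsen. Optimal approximate distance oracle for planar graphs. In \emph{FOCS}, 2021. arXiv:2111.03560.

\bibitem[LT79]{LT79} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM Journal on Applied Mathematics}, 36(2):177--189, 1979.

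\bibitem[MP26]{MP26} S.~Mozes and D.~Prigan. Distances in planar graphs are almost for free! arXiv:2603.26313, 2026.

\bibitem[Tho04]{Tho04} M.~Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{Journal of the ACM}, 51(6):993--1024, 2004.

\bibitem[Wul16]{Wul16} C.~Wulff-Nilsen. Approximate distance oracles for planar graphs with improved query time-space tradeoff. In \emph{SODA}, 2016.

\end{thebibliography}
\end{document}
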